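\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Isoperimetry of elastic polariton resonance]{The ball is the least resonant elastic nanoparticle: a sharp isoperimetric inequality for the elastic Neumann--Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

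\begin{abstract}
We solve the isoperimetric problem for surface polariton resonance in three-dimensional isotropic elasticity. For every Lipschitz nanoparticle and every pair of materials, the interval spanned by the resonant contrasts contains the corresponding interval of the ball. Its most negative endpoint characterizes the ball, and it controls the square of the Fraenkel asymmetry. The exponent two is optimal. In particular, the top of the spectrum of the elastic Neumann--Poincar\'e operator below $1/2$ is at least $\max\{3/10,\,(3-7\nu)/(10-10\nu)\}$, where $\nu$ is the Poisson ratio, with equality only for balls.
\end{abstract}

\maketitle

\section{Introduction}

An inclusion with negative material parameters can carry fields that are bound to its surface and need no source to sustain them. In optics these are the surface plasmons, whose use in imaging was analyzed in \cite{ADM}. Their elastic counterparts are the surface polaritons. Deng, Li and Liu \cite{DLL} showed that the field scattered by an elastic nanoparticle is governed, to leading order, by the resolvent of the elastic Neumann--Poincar\'e (NP) operator $\Kcal_D^*$. A particle with moduli $c(\lambda,\mu)$ in a matrix with moduli $(\lambda,\mu)$ can resonate only when $\kappa_c=(c+1)/(2(c-1))$ approaches the spectrum of $\Kcal_D^*$. One therefore wants to know how this spectrum depends on the shape $D$, and what a measured resonance says about $D$.

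The operator $\Kcal_D^*$ is self-adjoint for a suitable inner product, and its spectrum lies in $(-1/2,1/2]$; see \cite{AJKKY}. On a smooth surface the eigenvalues accumulate at $0$ and $\pm k_0$, where $k_0=\mu/(2\lambda+4\mu)$ \cite{AKM}, and their asymptotics were studied in \cite{MR}. The spectrum of the ball was computed in \cite{DLLball}. These results do not locate the extreme resonances of a general body. For the electrostatic NP operator, Miyanishi and Suzuki \cite{MS} conjectured that the ball minimizes the largest nontrivial eigenvalue. This was recently proved by Colbrook and Sadeghi \cite{CS}, whose work is the closest to ours. We know of no earlier result of this kind for the Lam\'e system.

In this paper we prove that the ball is extremal at both ends of the elastic spectrum. We allow the particle and the matrix to have different Poisson ratios, and we obtain a sharp stability estimate with no a priori information on the shape. The electrostatic proof uses linear test functions, and these do not reach the top of the elastic spectrum. The extremal modes of the ball are quadratic, and they change from twisting to bending when the Poisson ratio of the particle changes sign. For each of the two families we prove an exact identity whose remainder is a sum of squares. Stability needs a further idea, because the main remainder vanishes on every spherical shell. We use the spectral bound itself as an extension theorem to show that $D$ is close to a shell, and then remove the cavity by a weak type estimate.

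Several ingredients are classical. The variational description of the NP spectrum goes back to Poincar\'e; see \cite{KPS,AJKKY}. Centering the test functions and summing over a multiplet is in the manner of Weinberger \cite{W}. Adding a null Lagrangian is the translation method \cite{Mil}. The hydrostatic test field in Theorem \ref{th:main} is the one behind the Hashin--Shtrikman bulk bound; cf.\ \cite{ACKLMZ}.

We now fix the setting. Let $D\subset\RR^3$ be a bounded connected Lipschitz domain whose exterior $D^e=\RR^3\setminus\overline D$ is connected, and let $B$ be the unit ball. The matrix has Lam\'e constants $(\lambda,\mu)$ and the particle has Lam\'e constants $c(\lambda_1,\mu_1)$, where
\[
 \mu>0,\quad 3\lambda+2\mu>0,\qquad \mu_1>0,\quad 3\lambda_1+2\mu_1>0 .
\]
The Poisson ratios $\nu=\lambda/(2\lambda+2\mu)$ and $\nu_1=\lambda_1/(2\lambda_1+2\mu_1)$ lie in $(-1,1/2)$. The case treated in \cite{DLL} is $(\lambda_1,\mu_1)=(\lambda,\mu)$. Put $\dot H^1=\{f\in L^6(\RR^3):\nabla f\in L^2\}$ and $H=(\dot H^1)^3$. Let $e(u)$ be the symmetric gradient, and set
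\begin{align*}
 E(u,v)&=\int_{D^e}\big(\lambda\dv u\dv v+2\mu\, e(u):e(v)\big),\\
 E_1(u,v)&=\int_{D}\big(\lambda_1\dv u\dv v+2\mu_1 e(u):e(v)\big).
\end{align*}
We write $E(u)=E(u,u)$ and $E_1(u)=E_1(u,u)$. In the small-particle limit, the displacement $u\in H$ generated by a source $f$ solves
\begin{equation}\label{eq:problem}
 cE_1(u,v)+E(u,v)=-\langle f,v\rangle\qquad\text{for all } v\in H .
\end{equation}
A contrast $c<0$ is called \emph{resonant} if the left side does not define an isomorphism from $H$ to $H'$. Let $\Sigma(D)$ be the set of resonant contrasts, and put
\[
 \Lambda_+(D)=\sup_{c\in\Sigma(D)}|c|,\qquad \Lambda_-(D)=\inf_{c\in\Sigma(D)}|c| .
\]
These numbers are invariant under similarities. The Fraenkel asymmetry $\Acal(D)$ is the infimum of $|D\triangle B'|/|D|$ over all balls $B'$ with $|B'|=|D|$. Our main results are
\begin{align}
 \Lambda_+(D)&\ge \frac{\mu}{\mu_1}\max\Big\{4,\ \frac{4-6\nu_1}{1+\nu_1}\Big\}+C^{-1}\Acal(D)^2,\label{eq:plus}\\
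 \Lambda_-(D)&\le \frac{\mu}{\mu_1}\min\Big\{\frac1{3-4\nu},\ \frac{2-4\nu_1}{1+\nu_1}\Big\},\label{eq:minus}
\end{align}
and both are equalities for the ball. Here and below, $C$ and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\lambda,\mu,\lambda_1,\mu_1$, unless the context says otherwise.

Section 2 contains the variational reformulation, the resonances of the ball and the two energy identities. In Section 3 we prove \eqref{eq:plus} and \eqref{eq:minus}, and we apply them to the NP operator and to polariton resonance.

\section{Variational reformulation and energy identities}

\subsection{Resonant contrasts and layer potentials}

For $v\in H$, integration by parts gives
\begin{equation}\label{eq:whole}
 \int_{\RR^3}\big(\lambda(\dv v)^2+2\mu|e(v)|^2\big)=\mu\|\nabla v\|^2+(\lambda+\mu)\|\dv v\|^2 ,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\RR^3)$. In particular $2\|e(v)\|^2\ge\|\nabla v\|^2$. So $E_1+E$ is an inner product on $H$, and its norm is equivalent to $\|\nabla v\|$ with constants independent of $D$.

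Let $\Vcal\subset H$ be the orthogonal complement of the fields that vanish on $\p D$. Its elements solve the respective Lam\'e systems in $D$ and $D^e$, and they minimize both energies for their trace. Define the self-adjoint operator $T$ on $\Vcal$ by
\[
 (E_1+E)(Tu,v)=E_1(u,v).
\]
For $u\in H^1(D)^3$ let
\begin{equation}\label{eq:m}
 m(u)=\min\{E(v):\ v\in H,\ v-u\text{ is a rigid motion in }D\}.
\end{equation}
A rigid motion is a field $Wx+b$ with $W$ antisymmetric. The minimum exists, because $E_1(v)=E_1(u)$ on the closed affine subspace in question.

\begin{lem}\label{le:var}
A number $c<0$ is resonant if and only if $1/(1-c)\in\sigma(T)$. The set $\Sigma(D)$ is a compact subset of $(-\infty,0)$, and
\begin{equation}\label{eq:var}
 \Lambda_+(D)=\sup_{u\in H^1(D)^3,\ e(u)\ne0}\frac{m(u)}{E_1(u)},\qquad
 \Lambda_-(D)=\inf_{u\in\Vcal,\ E_1(u)\neq0}\frac{E(u)}{E_1(u)} .
\end{equation}
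\end{lem}

\begin{proof}
The space $H$ is the sum of $\Vcal$ and of the zero-trace fields in $D$ and in $D^e$. This sum is orthogonal for both forms. On the last two summands $cE_1+E$ is definite, and on $\Vcal$ it is represented by $I+(c-1)T$. This proves the first assertion.

Clearly $0\le T\le I$. Korn's inequality in the connected exterior domain \cite{KO} shows that $1\notin\sigma(T)$, and the formula for $\Lambda_-$ is Rayleigh's principle.

The kernel of $T$ consists of the six-dimensional space of elements of $\Vcal$ that are rigid in $D$. If $u\in\Vcal$ is orthogonal to it, then $E(u)=m(u|_D)$. Korn's inequality in $D$ and a Sobolev extension give $m(u)\le C_DE_1(u)$, so $0$ is isolated in $\sigma(T)$. Rayleigh's principle on $(\ker T)^\perp$ gives the formula for $\Lambda_+$ with $u$ restricted to solutions in $D$. This restriction can be dropped, since $m(u)$ depends only on the trace of $u$ and solutions minimize $E_1$.
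\end{proof}

Suppose that $(\lambda_1,\mu_1)=(\lambda,\mu)$. The single layer potential $\Scal_D$ is then an isomorphism from $H^{-1/2}(\p D)^3$ onto $\Vcal$. With the conventions of \cite{DLL}, the tractions of $\Scal_D[\varphi]$ from outside and inside are $(\pm\frac12I+\Kcal_D^*)[\varphi]$; see \cite{AJKKY}. Green's formula gives $T\Scal_D=\Scal_D(\frac12I-\Kcal_D^*)$, so
\begin{equation}\label{eq:NP}
 \sigma(\Kcal_D^*)=\{\tfrac12\}\cup\{\kappa_c:\ c\in\Sigma(D)\},\qquad \kappa_c=\frac12-\frac1{1-c}.
\end{equation}

\subsection{Resonances of the ball}

For $(\lambda_1,\mu_1)=(\lambda,\mu)$ the following list was obtained in \cite{DLLball}. We include the computation for two materials.

\begin{lem}\label{le:ball}
The set $-\frac{\mu_1}{\mu}\Sigma(B)$ is the closure of the set of numbers
\begin{gather*}
 \tau_J=\frac{J+2}{J-1},\qquad
 \alpha_J=\frac{J^2+J+1-(2J+1)\nu}{(J-1)\big(3J+2-2(2J+1)\nu\big)}\qquad (J\ge2),\\
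 \beta_J=\frac{(J+2)\big(3J+1-2(2J+1)\nu_1\big)}{J^2+J+1+(2J+1)\nu_1}\qquad (J\ge0).
\end{gather*}
Moreover,
\begin{equation}\label{eq:ball}
 \Lambda_+(B)=\frac\mu{\mu_1}\max\{4,\beta_1\},\qquad
 \Lambda_-(B)=\frac\mu{\mu_1}\min\Big\{\frac1{3-4\nu},\beta_0\Big\},
\end{equation}
where $\beta_1=(4-6\nu_1)/(1+\nu_1)$ and $\beta_0=(2-4\nu_1)/(1+\nu_1)$. The maximum is an isolated value, attained only for $J\le2$.
\end{lem}

\begin{proof}
Let $Z$ be harmonic and homogeneous of degree $n\in\mathbb Z$. In a material with shear modulus $\mu$ and Poisson ratio $\nu$, the Lam\'e system is solved by $x\times\nabla Z$, by $\nabla Z$, and by
\[
 (2n+1)Zx-|x|^2\nabla Z+s_n(|x|^2-1)\nabla Z,\qquad s_n=-\frac{(n+1)(2n+3)}{2\big(3n+1-2(2n+1)\nu\big)} .
\]
On the unit sphere the radial traction of each field is a multiple of the field. The three multiples are
\[
 \mu(n-1),\qquad 2\mu(n-1),\qquad -\mu(1+2s_n)=\frac{2\mu\big(n^2+n+1+(2n+1)\nu\big)}{3n+1-2(2n+1)\nu}.
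\]

Let $Y$ be a harmonic polynomial that is homogeneous of degree $J$. Use $Z=Y$ inside $B$ and $Z=|x|^{-2J-1}Y$ outside. The traces are, up to sign, the vector spherical harmonics
\[
 x\times\nabla Y,\qquad \nabla Y,\qquad (2J+1)Yx-\nabla Y,
\]
with the last two exchanging roles in the exterior. These form a complete system, which is orthogonal for both $E$ and $E_1$. The quotients $E/E_1$ are $\mu/\mu_1$ times $\tau_J$, $\alpha_J$ and $\beta_J$, respectively. The first two fields with $J=1$ are rigid in $B$.

We have $1<\tau_J\le\tau_2=4$, and $\alpha_J<\tau_J$ because $-1<\nu<1/2$. Also $\alpha_J$ tends to $1/(3-4\nu)<1$ from above, since $(3-4\nu)$ times its numerator exceeds its denominator by
\[
(1-\nu)\big(4J+5-4(2J+1)\nu\big)>0 .
\]
Finally,
\[
 \frac{1-\nu_1}{1+\beta_J}=n_J+\frac{\nu_1}{2J+3},\qquad n_J=\frac{J^2+J+1}{(2J+1)(2J+3)}\in\Big[\frac15,\frac13\Big],
\]
and $n_J=1/5$ only for $J=1,2$. If $\nu_1\ge0$, this gives $\beta_0\le\beta_J\le4$. If $\nu_1<0$, it gives $1<\beta_J\le\beta_1$, and $\beta_1>4$. The three sequences converge to $1$, $1/(3-4\nu)$ and $3-4\nu_1$, which are all smaller than $\max\{4,\beta_1\}$.
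\end{proof}

\subsection{Energy identities for quadratic fields}

From now on the centroid of $D$ is the origin. Let $\chi$ be the characteristic function of $D$, and let $\Rcal_{ij}=\p_i\p_j\Delta^{-1}$ be the operator with symbol $\xi_i\xi_j/|\xi|^2$. Repeated indices are summed. Define
\[
 M=\int_D|x|^2,\qquad F_i=\Rcal_{ij}(\chi x_j),\qquad \Theta_{ijk}=\Rcal_{ij}F_k .
\]
Thus $F$ is the orthogonal projection of $\chi x$ onto gradients, and
\[
 \|\chi x-F\|^2=M-\|F\|^2 .
\]
The tensor $\Theta$ is totally symmetric, and $\Theta_{iik}=F_k$. Put
\[
 \Theta^0_{ijk}=\tfrac15(\delta_{ij}x_k+\delta_{ik}x_j+\delta_{jk}x_i).
\]
If $B_a$ is the ball of radius $a$ about the origin, then $\chi_{B_a}x$ is the gradient of $\frac12\min(|x|^2-a^2,0)$. The Newtonian potential of this radial function gives
\begin{equation}\label{eq:radial}
 \Rcal_{ij}(\chi_{B_a}x_k)=\begin{cases}\Theta^0_{ijk},&|x|<a,\\[2pt] \frac{a^5}{15}\,\p_i\p_j\p_k|x|^{-1},&|x|>a.\end{cases}
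\end{equation}

The first family consists of the twisting fields
\[
 u_S=x\times Sx ,
\]
where $S$ runs through an orthonormal basis of the five-dimensional space of traceless symmetric matrices. Let $v_S$ be the minimizer in \eqref{eq:m} for $u_S$. Write $(\nabla v)_{ik}=\p_kv_i$, and let $(\Pi G)_{ik}=\Rcal_{kl}G_{il}$ be the orthogonal projection of a matrix field $G$ onto gradients.

\begin{lem}\label{le:twist}
We have $\sum_SE_1(u_S)=5\mu_1M$ and
\begin{equation}\label{eq:twist}
\begin{split}
 \sum_Sm(u_S)={}&20\mu M+\frac{25}4\mu\|\chi x-F\|^2\\
 &+\sum_S\Big(\mu\big\|\nabla v_S-\tfrac52\Pi(\chi\nabla u_S)\big\|^2+(\lambda+\mu)\|\dv v_S\|^2\Big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Each $u_S$ is harmonic and divergence free, and $\curl u_S=-3Sx$. Since $\sum_S|Sx|^2=\frac53|x|^2$ and $\sum_S(x\cdot Sx)^2=\frac23|x|^4$, we have $\sum_S|u_S|^2=|x|^4$. Taking the Laplacian, and using $2|e(u)|^2=2|\nabla u|^2-|\curl u|^2$, we obtain
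\begin{equation}\label{eq:sums}
 \sum_S|\nabla u_S|^2=10|x|^2,\qquad \sum_S2|e(u_S)|^2=5|x|^2 .
\end{equation}
This gives the first claim. By \eqref{eq:whole} and \eqref{eq:sums},
\begin{equation}\label{eq:t1}
 \sum_Sm(u_S)=\sum_S\big(\mu\|\nabla v_S\|^2+(\lambda+\mu)\|\dv v_S\|^2\big)-5\mu M .
\end{equation}

In $D$, the field $\nabla v_S-\nabla u_S$ is constant. The field $\nabla u_S$ is linear, so it has mean zero on $D$. Hence
\[
\int\nabla v_S:\Pi(\chi\nabla u_S)=\int_D\nabla v_S:\nabla u_S=\int_D|\nabla u_S|^2,
\]
and therefore
\begin{equation}\label{eq:t2}
 \sum_S\|\nabla v_S\|^2=\sum_S\big\|\nabla v_S-\tfrac52\Pi(\chi\nabla u_S)\big\|^2+50M-\frac{25}4\sum_S\|\Pi(\chi\nabla u_S)\|^2 .
\end{equation}

It remains to compute the last sum. Write $(u_S)_i=x\cdot U_S^ix$, with $U_S^i$ symmetric and traceless. The quadratic form $Z\mapsto\sum_{S,i}(U_S^i:Z)^2$ on traceless symmetric matrices is rotation invariant, so it is a multiple of $|Z|^2$. The choice $Z=x\otimes x-\frac13|x|^2I$ shows that the multiple is $3/2$. For a unit vector $\omega$ and $y\in\mathbb C^3$, the traceless symmetric part of $\omega\otimes y$ has squared norm $\frac12|y|^2+\frac16|\omega\cdot y|^2$. Consequently
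\[
 \sum_{S,i}|2\,\omega\cdot U_S^iy|^2=3|y|^2+|\omega\cdot y|^2 .
\]
Take $\omega=\xi/|\xi|$ and $y=\widehat{\chi x}(\xi)$. Plancherel's theorem yields
\[
 \sum_S\|\Pi(\chi\nabla u_S)\|^2=3M+\|F\|^2=4M-\|\chi x-F\|^2 .
\]
Inserting this in \eqref{eq:t2} and \eqref{eq:t1} gives \eqref{eq:twist}.
\end{proof}

The second family consists of the bending fields
\[
 u_j=3x_jx+b|x|^2\mathbf e_j,\qquad b=-\frac{9-6\nu_1}{4-6\nu_1},\qquad j=1,2,3 ,
\]
where $\mathbf e_j$ are the coordinate vectors. Let $v_j$ be the minimizer in \eqref{eq:m} for $u_j$, and let $W_j$ be the constant antisymmetric matrix $\nabla v_j-\nabla u_j$ in $D$.

\begin{lem}\label{le:bend}
We have $\sum_jE_1(u_j)=180\mu_1M/\beta_1$ and
\begin{equation}\label{eq:bend}
 \sum_jm(u_j)=180\mu M+\sum_j\Big(2\mu|D||W_j|^2+\int_{D^e}\big(\mu|\curl v_j|^2+(\lambda+2\mu)(\dv v_j)^2\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Ncal(v)=(\dv v)^2-\p_iv_k\,\p_kv_i$. Pointwise,
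\[
 \lambda(\dv v)^2+2\mu|e(v)|^2=\mu|\curl v|^2+(\lambda+2\mu)(\dv v)^2-2\mu\Ncal(v).
\]
Since $\int_{\RR^3}\Ncal(v)=0$ for $v\in H$, it follows that
\[
 E(v)=\int_{D^e}\big(\mu|\curl v|^2+(\lambda+2\mu)(\dv v)^2\big)+2\mu\int_D\Ncal(v).
\]
Because the centroid is the origin, $\int_D\Ncal(v_j)=\int_D\Ncal(u_j)+|D||W_j|^2$. From
\begin{equation}\label{eq:gradu}
 \p_k(u_j)_i=3\delta_{jk}x_i+3\delta_{ik}x_j+2b\,\delta_{ij}x_k
\end{equation}
one finds
\[
 \sum_j\Ncal(u_j)=90|x|^2,\qquad \sum_j(\dv u_j)^2=(12+2b)^2|x|^2,\qquad \sum_j2|e(u_j)|^2=\big((4b+9)^2+45\big)|x|^2 .
\]
The first formula gives \eqref{eq:bend}. For our value of $b$, the other two give
\[
\sum_jE_1(u_j)=\frac{90\mu_1(1+\nu_1)}{2-3\nu_1}M=\frac{180\mu_1M}{\beta_1}.\qedhere
\]
\end{proof}

The two identities lead to the same geometric information.

\begin{prop}\label{pr:key}
Let $\delta=\Lambda_+(D)-\Lambda_+(B)$. Then $\delta\ge0$, and
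\begin{equation}\label{eq:key}
 \|\chi x-F\|^2+\|\Theta-\Theta^0\|_{L^2(D)}^2\lesssim\delta M .
\end{equation}
\end{prop}

\begin{proof}
We apply the inequality $m(u)\le\Lambda_+(D)E_1(u)$ to the twisting fields if $\nu_1\ge0$, and to the bending fields if $\nu_1<0$. By \eqref{eq:ball}, the first term on the right of \eqref{eq:twist}, respectively \eqref{eq:bend}, equals $\Lambda_+(B)\sum E_1(u)$. The remaining terms are nonnegative. Hence $\delta\ge0$, and the remaining terms are $O(\delta M)$. Put $\ep=(\delta M)^{1/2}$. All errors below are measured in $L^2$.

Let $\nu_1\ge0$. Then \eqref{eq:twist} gives $\chi x=F+O(\ep)$ and
\[
 \p_k(v_S)_i=5(U_S^i)_{lm}\Theta_{klm}+O(\ep).
\]
In $D$, the left side equals $5(U_S^i)_{lm}\Theta^0_{klm}$ plus a constant that is antisymmetric in $i,k$. Thus $\Xi=\Theta-\Theta^0$ satisfies
\begin{equation}\label{eq:Xi}
 (U_S^i)_{lm}\Xi_{klm}+(U_S^k)_{lm}\Xi_{ilm}=O(\ep)\quad\text{in }D .
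\end{equation}
The trace of $\Xi$ is $F-x$, which is $O(\ep)$ in $D$. Regard the left side of \eqref{eq:Xi}, for all $S,i,k$, as a linear map on traceless symmetric 3-tensors. These tensors form an irreducible representation of $SO(3)$, and the kernel of the map is invariant. The map is not zero: for $S=\operatorname{diag}(s_1,s_2,s_3)$ and $i=k=1$, its value is $2(s_3-s_2)\Xi_{123}$. So it is injective, and $\Xi=O(\ep)$ in $D$.

Let $\nu_1<0$, and put $p=12+2b$ and $q=3-2b>0$. Then \eqref{eq:bend} gives, in all of $\RR^3$,
\[
 \dv v_j=p\,\chi x_j+O(\ep),\qquad \curl v_j=q\,\mathbf e_j\times\chi x+O(\ep).
\]
A curl is orthogonal to gradients. By Plancherel's theorem, the squared norms of the gradient parts of the three fields $\mathbf e_j\times\chi x$ add up to $\|\chi x-F\|^2$. Hence $\chi x=F+O(\ep)$. The formula $\Delta v=\nabla\dv v-\curl\curl v$ now gives
\[
 \p_k(v_j)_i=(p+q)\Theta_{ijk}-q\,\delta_{ij}F_k+O(\ep).
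\]
We compare this in $D$ with \eqref{eq:gradu}. Since $p+q=15$, $2b+q=3$ and $|D||W_j|^2\lesssim\ep^2$, we obtain $\Theta=\Theta^0+O(\ep)$ in $D$.
\end{proof}

\section{Isoperimetric analysis of surface polariton resonance}

\subsection{Extremality of the ball}

We first show that every Lipschitz boundary carries the relevant resonance of a flat interface.

\begin{lem}\label{le:flat}
We have $\Lambda_-(D)\le\mu/\big(\mu_1(3-4\nu)\big)$.
\end{lem}

\begin{proof}
Let $h_\pm=e^{\mp x_3}\cos x_1$, and define the continuous field
\[
 v_0=\begin{cases}\nabla h_-,&x_3<0,\\[2pt]
 e^{-x_3}(-\sin x_1,0,\cos x_1)-\dfrac{2x_3}{3-4\nu}\nabla h_+,&x_3>0.\end{cases}
\]
It solves the Lam\'e system of the particle below the plane $x_3=0$ and that of the matrix above it. On the plane, $|v_0|=1$. The tractions in the direction $\mathbf e_3$ are $2\mu_1v_0$ from below and $-2\mu v_0/(3-4\nu)$ from above. So the mean energies per unit area are $2\mu_1$ below and $2\mu/(3-4\nu)$ above.

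Choose $\zeta\in C_c^\infty(\RR^3)$ with $\int_{\RR^2}\zeta(x',0)^2dx'=1$, and put $\zeta_L=\zeta(\cdot/L)$. Define
\[
 v=\zeta_Lv_0,\qquad \varsigma=2\mu_1(\nabla^2-I\Delta)(\zeta_Lh_-).
\]
The stress $\varsigma$ is symmetric, compactly supported and divergence free. Let $\mathbb C_1$ be the elasticity tensor with constants $(\lambda_1,\mu_1)$. As $L\to\infty$,
\begin{align*}
 \int_{x_3>0}\big(\lambda(\dv v)^2+2\mu|e(v)|^2\big)&=\frac{2\mu L^2}{3-4\nu}+o(L^2),\\
 \int_{x_3<0}\big(2\varsigma:e(v)-\varsigma:\mathbb C_1^{-1}\varsigma\big)&=2\mu_1L^2+o(L^2).
\end{align*}

If $u\in\Vcal$ has the same trace as $v$ on $\p D$, then $E(u)\le E(v)$ and
\[
 E_1(u)\ge\int_D\big(2\varsigma:e(u)-\varsigma:\mathbb C_1^{-1}\varsigma\big)=\int_D\big(2\varsigma:e(v)-\varsigma:\mathbb C_1^{-1}\varsigma\big).
\]
By Rademacher's theorem, $\p D$ has a tangent plane at some point. Hence there are similar copies of $D$ whose characteristic functions converge in $L^1_{loc}$ to that of $\{x_3<0\}$. We apply \eqref{eq:var} to these copies, pass to the limit with $L$ fixed, and then let $L\to\infty$.
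\end{proof}

\begin{thm}\label{th:main}
For every $D$ and every pair of materials,
\[
 \Lambda_-(D)\le\Lambda_-(B)<\Lambda_+(B)\le\Lambda_+(D),
\]
where $\Lambda_\pm(B)$ are given by \eqref{eq:ball}. The equality $\Lambda_+(D)=\Lambda_+(B)$ holds if and only if $D$ is a ball. If $\beta_0\le1/(3-4\nu)$, the same is true of the equality $\Lambda_-(D)=\Lambda_-(B)$.
\end{thm}

\begin{proof}
The inequality for $\Lambda_+$ is part of Proposition \ref{pr:key}. In the case of equality, $\chi x$ is a gradient, so
\[
 \nabla\chi\times x=\curl(\chi x)=0 .
\]
Then $D$ is invariant under all rotations about the origin. Since $D$ and $D^e$ are connected, $D$ is a ball.

Let $w$ be the Newtonian potential with $\Delta w=\chi$, and put $u=\nabla w$. This field is harmonic and has constant divergence on each side of $\p D$, so $u\in\Vcal$. Let $s=\int_D|\nabla^2w-\frac13I|^2$. Since $\|\nabla^2w\|^2=|D|$, we have
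\[
 E(u)=2\mu\big(\tfrac23|D|-s\big),\qquad E_1(u)=\big(\lambda_1+\tfrac23\mu_1\big)|D|+2\mu_1s .
\]
Therefore
\[
\Lambda_-(D)\le\frac{4\mu}{3\lambda_1+2\mu_1}=\frac{\mu\beta_0}{\mu_1},
\]
with strict inequality unless $s=0$. Together with Lemma \ref{le:flat}, this proves the inequality for $\Lambda_-$.

If $s=0$, then $\nabla w=\frac13(x-x_0)$ in $D$ for some $x_0$. The field $(x-x_0)\times\nabla w$ is continuous, vanishes in $\overline D$, is harmonic in $D^e$ and tends to zero at infinity. Hence it vanishes identically. So $w$ and $\chi$ are radial about $x_0$, and $D$ is a ball.
\end{proof}

\subsection{Stability analysis}

An upper bound for $\Lambda_+(D)$ makes $D$ an extension domain with a controlled constant.

\begin{lem}\label{le:ext}
Suppose that $\Lambda_+(D)\le\Lambda_+(B)+1$. Then $M\lesssim|D|^{5/3}$. Moreover, for each $f\in H^1(D)$ there is $\tilde f\in\dot H^1$ such that $f-\tilde f$ is constant in $D$ and $\|\nabla\tilde f\|\lesssim\|\nabla f\|_{L^2(D)}$.
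\end{lem}

\begin{proof}
The minimizer $v$ in \eqref{eq:m} satisfies
\[
\|\nabla v\|^2\lesssim E_1(u)+m(u)\lesssim\|\nabla u\|^2_{L^2(D)} .
\]
Take first $u=x$. Then $v=(I+W)x+\text{const}$ in $D$, and $|(I+W)z|\ge|z|$ for all $z$ because $W$ is antisymmetric. So $\tilde x=(I+W)^{-1}v$ differs from $x$ by a constant in $D$, and $\|\nabla\tilde x\|^2\lesssim|D|$. The centroid is the origin, so the H\"older and Sobolev inequalities give
\[
 M\le\int_D|\tilde x|^2\le|D|^{2/3}\|\tilde x\|_{L^6}^2\lesssim|D|^{5/3}.
\]

Next take $u=f\mathbf e_1$, and let $W$ now denote the rotation of the corresponding $v-u$. In $D$ we have
\[
v_1=f+W_{12}x_2+W_{13}x_3+\text{const},\qquad \p_1v_2=-W_{12},\qquad \p_1v_3=-W_{13}.
\]
Hence $(W_{12}^2+W_{13}^2)|D|\le\|\nabla v\|^2$, and we can take $\tilde f=v_1-W_{12}\tilde x_2-W_{13}\tilde x_3$.
\end{proof}

In the next two lemmas we dilate $D$ so that $M=1$, and we put
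\[
\ep=\big(\Lambda_+(D)-\Lambda_+(B)\big)^{1/2}.
\]
We assume that $0<\ep\le\ep_0$, where $\ep_0$ is small and depends only on the materials. By Lemma \ref{le:ext}, $|D|\gtrsim1$.

\begin{lem}\label{le:shell}
There are radii $0\le\rho<R\lesssim1$ such that the shell $A=\{\rho<|x|<R\}$ satisfies $|D\triangle A|\lesssim\ep$.
\end{lem}

\begin{proof}
Write $F=\nabla\psi$ with $\psi\in\dot H^1$. We apply Lemma \ref{le:ext} to $f=\frac12|x|^2-\psi$, whose gradient is $O(\ep)$ in $L^2(D)$ by \eqref{eq:key}. For $\phi=\psi+\tilde f\in\dot H^1$ and some constant $a$, we obtain
\begin{equation}\label{eq:phi}
 \phi=\tfrac12|x|^2-a\ \text{ in }D,\qquad \nabla\phi=\chi x-h,\qquad \|h\|\lesssim\ep .
\end{equation}
We use polar coordinates $x=s\omega$, and write $h_s=h\cdot\omega$ and $\phi_\pm=\max(\pm\phi,0)$. On almost every ray, $\phi$ is locally absolutely continuous and tends to zero at infinity.

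\emph{Step 1: the outer radius.} Since $\p_s\phi_+\ge-|h|$, we have $\phi_+(s\omega)\le\int_s^\infty|h(t\omega)|\,dt$. Hardy's inequality gives $\int\phi_+^2/|x|^2\le4\|h\|^2$. On $D\cap\{|x|^2\ge4a\}$ we have $\phi\ge|x|^2/4$, so
\begin{equation}\label{eq:tail}
 \int_{D\cap\{|x|^2\ge4a\}}|x|^2\lesssim\ep^2 .
\end{equation}
Since $M=1$, this forces $a\gtrsim1$. On the other hand, $M=1$ and $|D|\gtrsim1$ imply that half of $D$ lies in a ball $B_C$. As $\|\phi\|_{L^6}\lesssim\|\nabla\phi\|\lesssim1$, formula \eqref{eq:phi} gives $a\lesssim1$. Thus $R=\sqrt{2a}$ is comparable to $1$.

Put $s_0=\ep^{1/3}$, which is less than $R$, and define
\[
 \eta(\omega)=\ep+\int_R^\infty|h|\,ds+\int_0^Rs|h|\,ds+\int_{s_0}^R\frac{|h|^2}s\,ds .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{S^2}\eta\,d\omega\lesssim\ep+\|h\|+\|h\|^2/s_0^3\lesssim\ep .
\]
Outside $B_R$ the function $\phi$ is positive on $D$. Hence, for $s>R$, we have $\p_s\phi_+\ge s\chi-|h|$ and $|\p_s\phi_-|\le|h|$. Integrating over $(R,\infty)$ gives
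\begin{equation}\label{eq:outer}
 \phi_+(R\omega)+\int_R^\infty s\chi\,ds\le\eta(\omega),\qquad \phi_-(R\omega)\le\eta(\omega).
\end{equation}
Together with \eqref{eq:tail}, this shows that $|D\setminus B_R|\lesssim\ep$.

\emph{Step 2: the voids in $B_R$.} Let $g=\frac12|x|^2-a-\phi$. Then $g=0$ in $D$, and $\nabla g=x+h$ almost everywhere outside $D$. Also $g=-\phi$ on $\p B_R$, so $g_\pm(R\omega)\le\eta(\omega)$. We split $B_R\setminus D$ into the sets $G_+$, $G_0$ and $G_-$ on which $g>0$, $g=0$ and $g<0$.

On $G_0$ we have $\nabla g=0$ almost everywhere, that is, $x=-h$. Hence
\[
|G_0|\lesssim s_0^3+\ep^2/s_0^2\lesssim\ep .
\]

For almost every $\omega$, both $g$ and $s\,\p_sg$ are integrable in $s$ on $(0,R)$. Integration by parts therefore gives
\begin{equation}\label{eq:parts}
 \int_0^Rg_\pm\,ds=Rg_\pm(R\omega)\mp\int_0^R(s^2+sh_s)\,\chi_{G_\pm}\,ds .
\end{equation}
With the upper signs, this yields $\int_0^Rs^2\chi_{G_+}ds\lesssim\eta(\omega)$. So $|G_+|\lesssim\ep$.

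\emph{Step 3: the set $G_-$ is almost a ball.} Let $r(\omega)$ be the first $s\in[s_0,R]$ with $g(s\omega)\ge0$, and let $r(\omega)=R$ if there is none. The ray lies in $G_-$ for $s_0<s<r(\omega)$. If $r(\omega)<R$, then
\[
 0\le g_-(R\omega)=-\int_{r(\omega)}^R(s+h_s)\chi_{G_-}\,ds .
\]
Since $|h|\le\frac12s+\frac12|h|^2/s$, it follows that $\int_{r(\omega)}^Rs\chi_{G_-}ds\le\eta(\omega)$. Thus, on almost every ray, $G_-$ differs from the interval $(0,r(\omega))$ by a set whose measure for $s^2ds$ is $O(\eta(\omega))$.

Put $\Phi(\omega)=\int_0^Rg_-(s\omega)\,ds$. By \eqref{eq:parts} with the lower signs,
\[
 \Phi(\omega)=\tfrac13r(\omega)^3+O(\eta(\omega)).
\]
The tangential gradient of $g_-$ is bounded by $|h|$. Hence $\Phi\in W^{1,1}(S^2)$, and
\[
|\nabla_{S^2}\Phi|\le\int_0^Rs|h|\,ds\le\eta .
\]
Let $\rho^3$ be the mean value of $r^3$. Poincar\'e's inequality in $L^1(S^2)$ gives $\int_{S^2}|r^3-\rho^3|\,d\omega\lesssim\ep$. Therefore $|G_-\triangle B_\rho|\lesssim\ep$.

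The three steps give $|D\triangle A|\lesssim\ep$. Finally $\rho<R$, because $|D|\gtrsim1$.
\end{proof}

So far only the first term of \eqref{eq:key} has been used. The second one detects the cavity.

\begin{lem}\label{le:cavity}
In Lemma \ref{le:shell}, $\rho^3\lesssim\ep$.
\end{lem}

\begin{proof}
We may assume that $\rho^3\ge K\ep$, where $K\geq1$ is a large constant. Since $|A|\gtrsim1$ and $R\lesssim1$, we have $R-\rho\gtrsim1$. So the shell $A'=\{\rho<|x|<\min(2\rho,R)\}$ has volume $|A'|\gtrsim\rho^3$.

For a vector field $z$, write $\Rcal z$ for the tensor $\Rcal_{ij}z_k$. By \eqref{eq:radial}, there is an absolute constant $\gamma>0$ such that
\begin{equation}\label{eq:big}
 |\Rcal(\chi_Ax)-\Theta^0|=\frac{\rho^5}{15}\big|\nabla^3|x|^{-1}\big|\ge5\gamma\rho\qquad\text{in }A'.
\end{equation}
Split $(\chi-\chi_A)x=z_1+z_2$, where $z_1$ is the part in $B_{4\rho}$. Then
\begin{equation}\label{eq:split}
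 \Rcal(\chi_Ax)-\Theta^0=(\Theta-\Theta^0)+\Rcal(\chi x-F)-\Rcal z_1-\Rcal z_2 .
\end{equation}

By \eqref{eq:key} and Chebyshev's inequality, each of the first two terms on the right is at most $\gamma\rho$ on $D$, outside a set of measure $O(\ep^2/\rho^2)$.

Next, $\|z_1\|_{L^1}\lesssim\rho\ep$. The operators $\Rcal_{ij}$ are of weak type $(1,1)$ \cite[Chapter II]{St}. So $|\Rcal z_1|\le\gamma\rho$ outside a set of measure $O(\ep)$.

Finally, the kernel of $\Rcal_{ij}$ is $O(|x-y|^{-3})$ off the diagonal. For $x\in A'$ this gives
\[
 |\Rcal z_2(x)|\lesssim\int_{|y|>4\rho}\frac{|\chi-\chi_A|}{|y|^2}\,dy\lesssim\frac{\ep}{\rho^2}\le\frac\rho K ,
\]
so $|\Rcal z_2|\le\gamma\rho$ in $A'$ once $K$ is fixed large enough.

By \eqref{eq:big} and \eqref{eq:split}, $A'$ is covered, up to a null set, by $A\setminus D$ and the exceptional sets. Hence $\rho^3\lesssim\ep+\ep^2/\rho^2\lesssim\ep$.
\end{proof}

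\begin{thm}\label{th:stab}
There is a constant $C$, depending only on $\lambda,\mu,\lambda_1,\mu_1$, such that every $D$ satisfies
\[
 \Acal(D)^2\le C\big(\Lambda_+(D)-\Lambda_+(B)\big).
\]
The exponent $2$ cannot be replaced by a smaller one.
\end{thm}

\begin{proof}
The case $\ep=0$ is Theorem \ref{th:main}, and the case $\ep>\ep_0$ follows from $\Acal\le2$. Otherwise Lemmas \ref{le:shell} and \ref{le:cavity} give $|D\triangle B_R|\lesssim\ep$. Therefore
\[
\Acal(D)\le2|D\triangle B_R|/|D|\lesssim\ep .
\]

For the second assertion, fix a nonzero spherical harmonic $Y$ of degree $5$, and let $D_t=\{s\omega:0\le s<1+tY(\omega)\}$. Since $Y$ is not the restriction of an affine function, $\Acal(D_t)\ge c_Y|t|$ for small $t$, with $c_Y>0$.

Choose $\zeta\in C_c^\infty(0,\infty)$ with $\zeta(1)=1$. We pull back $E$ and $E_1$ by the diffeomorphisms $s\omega\mapsto(s+t\zeta(s)Y(\omega))\omega$, and minimize for a given trace. This produces families of bounded forms on $H^{1/2}(S^2)^3$ that are analytic in $t$, so analytic perturbation theory \cite[Chapter VII]{Ka} applies to $T$. The kernel of $T$ has dimension six for every $t$, so the eigenvalue $0$ does not move.

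By Lemma \ref{le:ball}, the least positive point of $\sigma(T)$ at $t=0$ is an isolated eigenvalue. Its eigenspace is a finite sum of irreducible representations of $SO(3)$ of degree at most $2$. The first-order splitting of this eigenvalue is given by a bilinear form on the eigenspace, which depends linearly and equivariantly on $Y$. The space of such forms contains only representations of degree at most $4$, so the form vanishes. Hence $\Lambda_+(D_t)=\Lambda_+(B)+O(t^2)$.
\end{proof}

\subsection{Polariton resonance for nanoparticles of arbitrary shape}

We return to the case $(\lambda_1,\mu_1)=(\lambda,\mu)$ of \cite{DLL}. Let
\[
 \kappa_+(D)=\max\big(\sigma(\Kcal_D^*)\setminus\{\tfrac12\}\big),\qquad \kappa_-(D)=\min\sigma(\Kcal_D^*),
\]
where $\Kcal_D^*$ acts on $H^{-1/2}(\p D)^3$. Note that $k_0=(1-2\nu)/(4-4\nu)$.

\begin{thm}\label{th:NP}
For every $D$ and every $\nu\in(-1,1/2)$,
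\[
 \kappa_+(D)\ge\max\Big\{\frac3{10},\frac{3-7\nu}{10(1-\nu)}\Big\}+C^{-1}\Acal(D)^2,\qquad
 \kappa_-(D)\le\min\Big\{-k_0,\frac{1-5\nu}{6(1-\nu)}\Big\}.
\]
Both are equalities for the ball. If $\nu\ge5/16$, equality in the second holds only for balls.

If moreover $\p D$ is smooth, then $c_0=-\Lambda_+(D)\le-4$ has the following property. Let $U\Subset D^e$ be a nonempty open set. For every $f\in L^2(U)^3$ outside a closed hyperplane, there is $c_f>0$ such that the solution $u_\tau$ of \eqref{eq:problem} with $c=c_0+\mathrm i\tau$ satisfies
\[
 \|e(u_\tau)\|_{L^2(D)}\ge c_f\,\tau^{-1}\qquad\text{for all }\tau>0 .
\]
\end{thm}

\begin{proof}
By \eqref{eq:NP}, $\kappa_\pm=\frac12-1/(1+\Lambda_\pm)$. The first part thus follows from \eqref{eq:ball} and Theorems \ref{th:main} and \ref{th:stab}. Here we use that $\Acal\le2$, and that $\beta_0\le1/(3-4\nu)$ exactly when $\nu\ge5/16$.

For a smooth boundary, $\Kcal_D^*((\Kcal_D^*)^2-k_0^2I)$ is compact on $H^{-1/2}(\p D)^3$ \cite{AKM}. Our lower bound gives $\kappa_+(D)>k_0$, so $\kappa_+(D)$ is an eigenvalue. Hence there is a real $\varphi\in\Vcal$ with $E_1(\varphi)>0$ and
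\[
c_0E_1(\varphi,v)+E(\varphi,v)=0\qquad\text{for all } v\in H .
\]
This field is real analytic in the connected set $D^e$, and $E(\varphi)>0$. So it does not vanish identically in $U$.

Problem \eqref{eq:problem} is uniquely solvable for $c=c_0+\mathrm i\tau$, because $T$ is self-adjoint. Taking $v=\varphi$ gives
\[
\mathrm i\tau E_1(u_\tau,\varphi)=-\langle f,\varphi\rangle .
\]
The Cauchy--Schwarz inequality proves the claim whenever $\langle f,\varphi\rangle\ne0$.
\end{proof}

\begin{rem}
Thus every elastic nanoparticle has a resonant contrast $c\le-4$. If $\nu\ge0$, the ball is the only shape with none below $-4$. One number, the most negative resonant contrast, bounds the distance from the particle to a ball, whatever its size and position.
\end{rem}

\begin{rem}
The inequalities of Theorem \ref{th:main} also hold for a finite cluster of particles. Rigid motions are then taken componentwise. In Lemmas \ref{le:twist} and \ref{le:bend}, one replaces $x$ on each component by $x$ minus the centroid of that component. The statements on equality and stability are made only for a single particle.
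\end{rem}

\begin{rem}
Some questions are left open. We do not treat the eigenvalues after the first, nor the case of equality for $\Lambda_-$ when the flat-interface value is the smaller one. The extremal modes of the ball are orthogonal to uniform strains. They are therefore excited by the sources in Theorem \ref{th:NP}, but they do not appear in the elastic moment tensor of \cite{DLL}. Finally, deciding which shapes respond to one uniform strain with a single resonance is a case of the strong Eshelby conjecture; see \cite{ACKLMZ,Mo}. We do not settle that conjecture.
\end{rem}

\end{document}
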